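# A short direct proof that standpoint LTL is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Wałęga proved that satisfiability in standpoint linear temporal logic (SLTL) is EXPSPACE-complete by transferring the corresponding theorem for the product logic PTL×S5. We give a short proof from the definitions. The lower bound is a formula with four conjuncts, in which each trace acts as a delay line. The upper bound is an explicit translation into plain LTL. The only complexity result used is Savitch's theorem. We also give a short proof of their second theorem, on a PSPACE-complete fragment.

## 1. Known results and what is new

SLTL was introduced by Gigante, Gómez Álvarez and Lyon [2], who claimed a PSPACE bound for it. Demri and Wałęga [1, Theorems 5 and 11] corrected this and proved the following.

**Theorem 1.** SLTL satisfiability is EXPSPACE-complete under logarithmic-space reductions.

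**Theorem 2.** Satisfiability is PSPACE-complete for SLTL formulas with no temporal operator in the scope of a standpoint modality.

Their proof of Theorem 1 consists of translations to and from PTL×S5. The difficulty lies in the EXPSPACE-completeness of that logic, which they cite from [3, Theorems 5.43 and 6.65]. That result goes back to work on knowledge and time [4]; see also [5]. Its usual proof has two parts.

- The lower bound encodes a corridor tiling of exponential width. The formula must address the columns, place a unique tile in each cell, and enforce horizontal and vertical matching.
- The upper bound replaces models by quasimodels. It cuts these down to ultimately periodic ones with bounded prefix and period, and then guesses such an object together with witnessing runs [3, 5, 6].

**What is new** is the proofs. They use no result of [1] and no result about product logics.

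1. **Lower bound.** A computation is a single word satisfying one recurrence. Each trace has one counter and carries a letter until that counter returns to zero. We only force the correct letters to appear, so we need no uniqueness axioms, addresses or address comparisons.
2. **Upper bound.** Eventualities are handled by marks that must be passed on until the eventuality is met. Infinitely often everything is marked, and infinitely often nothing is. This replaces the periodic quasimodel theorem, its shortening arguments and its length bounds.
3. **The PSPACE fragment.** A single choice of witnesses replaces the guessed partition of sharpening statements, the four-stage model normalisation and the modified Büchi automaton of [1].

**Borrowed ideas.** Types and runs are standard in the quasimodel method [3, 6]. Successor and predecessor conditions on sets of types also appear in [11]. The marks are a variant of the breakpoint idea of Miyano and Hayashi [8]. Using other traces to measure long distances goes back at least to [4], and out-of-phase counters appear as an example in [1, Section 4.1]. Section 5 adapts the small-model argument for S5 and assigns standpoints to witnesses in the manner of [1].

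We use two classical theorems. Savitch's theorem [9] says that NSPACE(S) ⊆ DSPACE(S²) for space-constructible S(n) ≥ log n. For Theorem 2 only, we use that LTL satisfiability is PSPACE-complete [10].

## 2. Definitions

Formulas are given by

$$\varphi ::= p \mid s\preceq s' \mid \neg\varphi \mid \varphi\wedge\varphi \mid \Diamond_s\varphi \mid \mathsf X\varphi \mid \varphi\,\mathsf U\,\varphi .$$

Here $p$ is a propositional variable and $s,s'$ are standpoint symbols. One standpoint symbol, $*$, is the universal one. We treat $\Box_s=\neg\Diamond_s\neg$, $\mathsf F$, $\mathsf G$ and the other Boolean connectives as abbreviations. Formulas of the form $\Diamond_s\psi$ or $s\preceq s'$ are called *modal*.

A *trace* is a map from $\mathbb N$ to sets of variables. A *model* consists of a family of traces $(\sigma_w)_{w\in W}$ and a nonempty set $\lambda(s)\subseteq W$ for each $s$, with $\lambda(*)=W$. Boolean connectives have their usual meaning, and:

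- $w,t\models p$ iff $p\in\sigma_w(t)$;
- $w,t\models s\preceq s'$ iff $\lambda(s)\subseteq\lambda(s')$;
- $w,t\models\Diamond_s\psi$ iff $v,t\models\psi$ for some $v\in\lambda(s)$;
- $w,t\models\mathsf X\psi$ iff $w,t+1\models\psi$;
- $w,t\models\psi\,\mathsf U\,\chi$ iff there is $t'\ge t$ such that $w,t'\models\chi$, and $w,j\models\psi$ whenever $t\le j<t'$.

A formula $\varphi$ is *satisfiable* if $w,0\models\varphi$ for some $w$ in some model. Let $\mathrm{St}$ consist of $*$ and the standpoint symbols of $\varphi$. When we build a model for $\varphi$, all other standpoint symbols are interpreted as $W$.

In [1] a model is a *set* of traces, so repetitions are excluded. This does not affect satisfiability. Given a family, take a fresh variable for each $s\in\mathrm{St}$, and make it true on $\sigma_w$ exactly when $w\in\lambda(s)$. Indices with equal traces now belong to the same standpoints of $\mathrm{St}$. Identifying them therefore changes the truth of no subformula of $\varphi$.

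## 3. The lower bound

### A computation as a recurrence

Let $L\in$ EXPSPACE, and fix a deterministic one-tape Turing machine that decides $L$ in exponential space. We may assume that the input $x$ starts in cell 1, that the head never moves left of that cell, and that a halting configuration repeats forever. Choose $n$, polynomial in $|x|$, so that with $N=2^n$ the input and the head stay within cells $1,\dots,N-3$.

Let $\Gamma$ be the set of possible cell contents, called *letters*. These are the tape symbols, including the blank $\#$, and the pairs (state, tape symbol). A letter is *rejecting* if it contains the rejecting state. The next content of a cell is a fixed function $f:\Gamma^3\to\Gamma$ of the contents of its left neighbour, itself and its right neighbour.

Write cells $0,\dots,N-2$ of the successive configurations one after another, obtaining a word $\gamma_0\gamma_1\gamma_2\cdots$. Each block has length $N-1$, so position $t+N$ is the same cell as position $t+1$, one step later. Each block begins and ends with a blank, so even at block boundaries we have

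$$\gamma_{t+N}=f(\gamma_t,\gamma_{t+1},\gamma_{t+2})\qquad(t\ge0). \tag{1}$$

Put $m=|x|+2$. The letters $\gamma_0,\dots,\gamma_{m-1}$ can be read off from $x$, and $\gamma_m,\dots,\gamma_{N-1}$ are blank. Moreover, $x\in L$ iff no $\gamma_t$ is rejecting.

### The formula

The variables are the letters of $\Gamma$ and the bits $p_0,\dots,p_{n-1}$ of a counter. Define

$$\mathit{zero}=\bigwedge_{i<n}\neg p_i,\qquad 
\mathit{inc}=\bigwedge_{i<n}\Big((p_i\leftrightarrow\neg\mathsf Xp_i)\leftrightarrow\bigwedge_{j<i}p_j\Big),\qquad 
\langle a\rangle=\Diamond_*(\mathit{zero}\wedge a).$$

The formula $\mathit{inc}$ says that the counter increases by one modulo $N$. The formula $\langle a\rangle$ says that some trace whose counter is zero carries the letter $a$. Let $\Phi_x$ be the conjunction of the following.

$$\mathsf G\,\Box_*\Big(\mathit{inc}\wedge\bigwedge_{a\in\Gamma}(a\wedge\neg \mathit{zero}\to\mathsf Xa)\Big) \tag{H1}$$

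$$\mathit{zero}\ \wedge\ \bigwedge_{t<m}\mathsf X^t\langle\gamma_t\rangle\ \wedge\ \mathsf X^m\big(\langle\#\rangle\,\mathsf U\,\mathit{zero}\big) \tag{H2}$$

$$\mathsf G\bigwedge_{a,b,c\in\Gamma}\Big(\langle a\rangle\wedge\mathsf X\langle b\rangle\wedge\mathsf{XX}\langle c\rangle\to\Diamond_*\big(\mathit{zero}\wedge\mathsf X f(a,b,c)\big)\Big) \tag{H3}$$

$$\mathsf G\bigwedge_{a\text{ rejecting}}\neg\langle a\rangle \tag{H4}$$

Since $\Gamma$ and $f$ are fixed, $\Phi_x$ can be printed using a constant number of loop indices bounded by $n$ or $m$. So it is computable in logarithmic space.

**Lemma 3.** $\Phi_x$ is satisfiable iff $x\in L$.

*Proof.* Suppose $w,0\models\Phi_x$. We show by induction that $\langle\gamma_t\rangle$ holds at time $t$, for every $t$.

By (H1) and (H2), the counter of $w$ is zero at time 0 and next at time $N$. So (H2) gives the claim for $t<N$.

Assume the claim for $t$, $t+1$ and $t+2$. By (H3) and (1), some trace has counter zero at time $t$ and carries $\gamma_{t+N}$ at time $t+1$. By (H1), it still carries this letter when its counter is next zero, at time $t+N$. This is the claim for $t+N$.

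Now (H4) shows that no $\gamma_t$ is rejecting, so $x\in L$.

Conversely, let $x\in L$. Take $N$ traces, numbered $0,\dots,N-1$. At time $t$, trace $k$ has counter $(t-k)\bmod N$ and carries just the letter $\gamma_{t'}$, where $t'\ge t$ is least with $t'\equiv k\pmod N$. Then (H1) holds.

At each time $t$ exactly one trace has counter zero. It carries $\gamma_t$ at time $t$ and $\gamma_{t+N}$ at time $t+1$. In particular, $\langle a\rangle$ holds at time $t$ iff $a=\gamma_t$. Hence (H2) holds on trace 0, (H3) holds by (1), and (H4) holds because $x\in L$. ∎

## 4. The upper bound

### Types

Fix $\varphi$. Let $\Sigma$ consist of the subformulas of $\varphi$ and the symbols in $\mathrm{St}$. Let $E$ be the set of its subformulas of the form $\psi\,\mathsf U\,\chi$. The conditions below range over formulas in $\Sigma$.

A *type* is a set $\tau\subseteq\Sigma$ that contains $*$ and satisfies:

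- $\neg\psi\in\tau$ iff $\psi\notin\tau$;
- $\psi\wedge\chi\in\tau$ iff $\psi,\chi\in\tau$.

Write $\tau\rightsquigarrow\tau'$ if the types $\tau,\tau'$ contain the same standpoint symbols and:

- $\mathsf X\psi\in\tau$ iff $\psi\in\tau'$;
- $\psi\,\mathsf U\,\chi\in\tau$ iff either $\chi\in\tau$, or both $\psi\in\tau$ and $\psi\,\mathsf U\,\chi\in\tau'$.

A type *postpones* $\psi\,\mathsf U\,\chi$ if it contains $\psi\,\mathsf U\,\chi$ but not $\chi$.

### The translation

For each type $\tau$ take a variable $P_\tau$, read "$\tau$ is *present*". For each $e\in E$ take also a variable $M^e_\tau$, read "$\tau$ is *$e$-marked*". For each modal subformula $\mu$ define a Boolean formula $\mu^\circ$ by

$$(\Diamond_s\psi)^\circ=\bigvee_{\tau:\ s,\psi\in\tau}P_\tau,\qquad\qquad (s\preceq s')^\circ=\neg\bigvee_{\tau:\ s\in\tau,\ s'\notin\tau}P_\tau .$$

The LTL formula $\Lambda_\varphi$ is the conjunction of all instances of the following, where $\tau,\rho$ denote types and $e\in E$.

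$$\bigvee_{\rho\ni\alpha}P_\rho\qquad\text{for }\alpha\in\{\varphi\}\cup\mathrm{St} \tag{L1}$$

$$\mathsf G(P_\tau\to\mu^\circ)\ \text{ if }\mu\in\tau,\qquad \mathsf G(P_\tau\to\neg\mu^\circ)\ \text{ if }\mu\notin\tau \tag{L2}$$

$$\mathsf G\Big(P_\tau\to\mathsf X\bigvee_{\rho:\ \tau\rightsquigarrow\rho}P_\rho\Big)\ \wedge\ \mathsf G\Big(\mathsf XP_\tau\to\bigvee_{\rho:\ \rho\rightsquigarrow\tau}P_\rho\Big) \tag{L3}$$

$$\mathsf G\Big(M^e_\tau\to\mathsf X\bigvee_{\rho:\ \tau\rightsquigarrow\rho}(P_\rho\wedge M^e_\rho)\Big)\qquad\text{if $\tau$ postpones $e$} \tag{L4}$$

$$\mathsf{GF}\bigwedge_\rho(P_\rho\to M^e_\rho)\ \wedge\ \mathsf{GF}\bigwedge_\rho\neg M^e_\rho \tag{L5}$$

**Lemma 4.** $\varphi$ is satisfiable iff $\Lambda_\varphi$ is satisfiable.

*Proof.* **From $\varphi$ to $\Lambda_\varphi$.** Take a model of $\varphi$. Let $\mathrm{tp}(w,t)$ consist of the subformulas true at $(w,t)$ and the symbols $s\in\mathrm{St}$ with $w\in\lambda(s)$. This is a type, and $\mathrm{tp}(w,t)\rightsquigarrow\mathrm{tp}(w,t+1)$. Declare present at time $t$ exactly the types $\mathrm{tp}(w,t)$ with $w\in W$. Then $\mu^\circ$ and $\mu$ have the same truth value at each time, and (L1)–(L3) hold.

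For each $e$, place the $e$-marks in successive rounds, the first starting at time 0. In a round starting at time $t$, choose one $w$ for each type present at $t$, so that $\mathrm{tp}(w,t)$ is that type. Let $d_w\ge t$ be least such that $\mathrm{tp}(w,d_w)$ does not postpone $e$. It exists by the semantics of $\mathsf U$. Mark $\mathrm{tp}(w,j)$ at time $j$, for $t\le j\le d_w$.

Only finitely many $w$ were chosen, so we may start the next round at time $2+\max_w d_w$. These marks satisfy (L4). All present types are marked when a round starts, and no type is marked just before the next one starts. This gives (L5).

**From $\Lambda_\varphi$ to $\varphi$.** Take a model of $\Lambda_\varphi$. A *thread* is a nonempty finite or infinite sequence $r(0)\rightsquigarrow r(1)\rightsquigarrow\cdots$ in which each $r(t)$ is present at time $t$. A *run* is an infinite thread that, for each $e\in E$, infinitely often does not postpone $e$.

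*Claim: if $\tau$ is present at time $t$, then $r(t)=\tau$ for some run $r$.*

By (L3), going backwards, there is a finite thread ending in $\tau$ at time $t$. By (L3) again, every finite thread can be extended by one step.

Given $e$, every finite thread can also be extended so that its last type does not postpone $e$. First extend it to a time when all present types are $e$-marked, which exists by (L5). Then, as long as its last type postpones $e$, use (L4) to append a present $e$-marked type. This must stop, because by (L5) some later time has no $e$-marks.

Now repeat forever: extend the thread by one step, then apply this procedure to each $e\in E$ in turn. The result is a run, which proves the claim.

Let $W$ be the set of all runs. Let $\sigma_r(t)$ be the set of variables in $r(t)$, and put $\lambda(s)=\{r: s\in r(0)\}$ for $s\in\mathrm{St}$. These sets are nonempty by (L1) and the claim, and $\lambda(*)=W$. We show by induction on subformulas $\theta$ that

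$$r,t\models\theta\iff\theta\in r(t). \tag{2}$$

*Variables, $\neg$, $\wedge$ and $\mathsf X$.* These cases are immediate from the definitions.

*Modal $\theta$.* By (L2), $\theta\in r(t)$ iff $\theta^\circ$ holds at time $t$. By the claim, the types present at $t$ are exactly the $r'(t)$ with $r'\in W$. Also $s\in r'(t)$ iff $r'\in\lambda(s)$. So, by the induction hypothesis, $\theta^\circ$ states exactly the truth condition of $\theta$.

*$\theta=\psi\,\mathsf U\,\chi$.* Suppose $\theta\in r(t)$, and let $t'\ge t$ be least such that $r(t')$ does not postpone $\theta$. For $t\le j<t'$, the definition of $\rightsquigarrow$ gives $\psi\in r(j)$ and $\theta\in r(j+1)$. So $\theta\in r(t')$, and hence $\chi\in r(t')$. By the induction hypothesis, $r,t\models\theta$. Conversely, suppose $r,t\models\theta$ with witness $t'$. The induction hypothesis and the definition of $\rightsquigarrow$ give $\theta\in r(j)$ for $j=t',t'-1,\dots,t$.

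This proves (2). By (L1) and the claim, some run has $\varphi\in r(0)$, so $r,0\models\varphi$. ∎

### Proof of Theorem 1

Hardness follows from Lemma 3.

For membership, there are $2^{O(|\varphi|)}$ types, so $\Lambda_\varphi$ can be written down in space $2^{O(|\varphi|)}$. It remains to test this LTL formula in space polynomial in its length, which is easy to do directly.

After collecting conjuncts, $\Lambda_\varphi$ has the form $I\wedge\mathsf GR\wedge\bigwedge_j\mathsf{GF}B_j$. Here $I$ and the $B_j$ are Boolean, and $R$ is a Boolean condition on the current and next valuations. Consider the finite graph of valuations with edge relation $R$. The formula is satisfiable iff some path leads from a vertex satisfying $I$ to a closed walk of positive length that meets every $B_j$.

A nondeterministic machine guesses the path and the walk step by step. It stores the current and next vertices, the first vertex of the closed walk, and which $B_j$ have been met on it. By Savitch's theorem and Lemma 4, SLTL satisfiability is decidable in deterministic space $2^{O(|\varphi|)}$. ∎

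## 5. The PSPACE fragment

*Proof of Theorem 2.* The fragment contains LTL, so it is PSPACE-hard. For membership, we reduce it to LTL satisfiability in polynomial time. Let $\varphi$ be in the fragment.

**Few traces suffice.** List the pairs $(s,\top)$ for $s\in\mathrm{St}$, and the pairs $(s,\psi)$ for subformulas $\Diamond_s\psi$, as $(s_0,\psi_0),\dots,(s_k,\psi_k)$. Put $(*,\top)$ first. Note that $k=O(|\varphi|)$.

Suppose $w,0\models\varphi$ in some model. For each $i\le k$ and each time $t$, choose $w_{i,t}\in\lambda(s_i)$, satisfying $\psi_i$ at time $t$ if that is possible. Take $w_{0,t}=w$ for all $t$. Define a model on $\{0,\dots,k\}$ by

$$\sigma'_i(t)=\sigma_{w_{i,t}}(t),\qquad \lambda'(s)=\{i:\lambda(s_i)\subseteq\lambda(s)\}\quad(s\in\mathrm{St}).$$

Every $s\in\mathrm{St}$ is some $s_i$. Hence $\lambda'(s)$ is nonempty, and $\lambda'(s)\subseteq\lambda'(s')$ iff $\lambda(s)\subseteq\lambda(s')$.

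We show by induction that a subformula without temporal operators holds at $(i,t)$ in the new model iff it holds at $(w_{i,t},t)$ in the old one. Only the case $\Diamond_s\psi$ still needs an argument.

- If $j\in\lambda'(s)$ is a witness in the new model, then $w_{j,t}\in\lambda(s_j)\subseteq\lambda(s)$ is a witness in the old one.
- If the old model has a witness, take $j$ with $(s_j,\psi_j)=(s,\psi)$. Then $w_{j,t}$ is a witness in the old model, so $j$ is a witness in the new one.

The formula $\varphi$ is built from such subformulas by Boolean and temporal connectives, and $w_{0,t}=w$ for all $t$. So $\varphi$ holds at $(0,0)$ in the new model.

**Few traces can be described in LTL.** For $i\le k$ take a variable $p^i$ for each variable $p$ of $\varphi$, and a variable $s^i$ for each $s\in\mathrm{St}$. Take also a variable $q_\mu$ for each modal subformula $\mu$. Obtain $\psi^i$ from $\psi$ by replacing each maximal modal subformula $\mu$ by $q_\mu$, and each variable $p$ outside these by $p^i$. Form the conjunction of all instances of

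$$\varphi^0,\qquad *^i,\qquad \bigvee_i s^i,\qquad \mathsf G(s^i\leftrightarrow\mathsf Xs^i),$$

$$\mathsf G\Big(q_{\Diamond_s\psi}\leftrightarrow\bigvee_i(s^i\wedge\psi^i)\Big),\qquad \mathsf G\Big(q_{s\preceq s'}\leftrightarrow\bigwedge_i(s^i\to s'^{\,i})\Big).$$

Read $p^i$ as "$p$ holds on trace $i$" and $s^i$ as "$i$ belongs to standpoint $s$". Apart from $\varphi^0$, the first line says that these variables describe a model on $\{0,\dots,k\}$. By induction on subformulas, the second line says that each $q_\mu$ has the truth value of $\mu$ in that model. Then $\varphi^0$ says that $\varphi$ holds at $(0,0)$. So this LTL formula, which is computable in polynomial time, is satisfiable iff $\varphi$ is. ∎

**Remark.** The formula $\Phi_x$ uses only the standpoint $*$, with no $\preceq$ and no nested modalities. Inside a modality, its only temporal operator is $\mathsf X$ applied to a variable. So even this small extension of the fragment in Theorem 2 is EXPSPACE-complete. A similar jump is known for spatio-temporal logics [7].
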